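\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dg}{\mathrm{diag}}
\newcommand{\res}{\mathrm{res}}

\begin{document}
\numberwithin{equation}{section}

\title[Extensions between unitary representations]{Extensions between unitary
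representations of $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Prasad have conjectured that two representations of Arthur type of $\mathbf{GL}_n(F)$, $F$
non-Archimedean, have a non-zero Ext-group as soon as they have the same cuspidal support. We prove this
for all irreducible unitary representations, with a sharp lower bound for the total dimension of the
Ext-groups. The proof uses coresolutions by costandard modules over a hypersurface of the Bernstein
variety. We also obtain a non-vanishing theorem for the restriction from $\mathbf{GL}_{n+1}(F)$ to
$\mathbf{GL}_n(F)$, and we show that a formula conjectured by Chan for this restriction is false.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a non-Archimedean local field and $G_n=\mathbf{GL}_n(F)$. For smooth complex representations
$X,Y$ of $G_n$, put
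\[e(X,Y)=\sum_{i\geq0}\dim\Ext^i_{G_n}(X,Y),\]
the Ext-groups being those of the category of all smooth representations. If $\pi$ and $\pi'$ are
irreducible and $e(\pi,\pi')\neq0$, they have the same cuspidal support. The converse already fails for
$G_4$ (\cite{Qad25}, \S5). The \emph{Chan--Prasad conjecture} (\cite{Qad25}, Conjecture 5.1;
\cite{CZ26}, Conjecture 1.1) asserts that it holds when $\pi$ and $\pi'$ are of Arthur type, that is,
products of unitary Speh representations. The Euler--Poincar\'e pairing gives no information here, since
it vanishes on the representations of finite length of $G_n$, $n\geq1$.

We prove the conjecture in a stronger form, and give two results on branching laws.
\begin{enumerate}
\item If $\pi,\pi'$ are irreducible unitary representations of $G_n$ with the same cuspidal support,
then $e(\pi,\pi')\geq2^r$, where $r$ is the number of segments of the generic representation with this
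support (Theorem \ref{thm:main}). Complementary series are allowed, and the bound is attained.
\item Representations of Arthur type of $G_{n+1}$ and $G_n$ have a non-zero Ext-group over $G_n$ whenever
their parameters satisfy the relevance condition of Gan, Gross and Prasad \emph{after restriction to the
diagonal $\mathrm{SL}_2$} (Theorem \ref{thm:branch}).
\item The formula conjectured in \cite{Cha22}, \S7, which expresses the latter groups as a direct sum
over the Bernstein--Zelevinsky derivatives, fails for $(G_8,G_7)$ (Theorem \ref{thm:cex}).
\end{enumerate}
The condition in (2) is sufficient but not necessary (Remark \ref{rmk:converse}). So we do not claim a
complete answer to the question of \cite{GGP20}, Remark 5.8, which asks for an exact criterion.

\subsection*{Earlier non-vanishing theorems}
The closest results are the following.
\begin{itemize}
\item Orlik \cite{Orl05} and Dat \cite{Dat06} computed the extensions between generalized Steinberg
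representations, and Opdam and Solleveld \cite{OS13} those between tempered representations.
\item Qadri \cite{Qad25} treated both problems for products of discrete series and of their Zelevinsky
duals. He introduced the condition of strong Ext relevance for the branching problem. The branching
problem with one tempered representation is studied in \cite{Cha22}, Theorem 7.4.
\item Chan and Qadri \cite{CQ26} proved an inductive non-vanishing theorem for parabolic induction, and
deduced that strong Ext relevance is sufficient for all representations of Arthur type. The condition
in (2) is strictly weaker.
\item Chan and Zhou \cite{CZ26} computed the extensions between certain modules of Arthur type over the
graded Hecke algebra, with the Chan--Prasad conjecture as their motivation.
\end{itemize}
To our knowledge, the conjecture was open in general.

\subsection*{Structure of the proof}
The starting point is an idea of Renard (\cite{Ren26}, \S7). Following Johnson \cite{Joh84}, he resolves
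ladder representations by costandard modules through successive cokernels. To do so he works in the
category where the Bernstein centre acts by a character. There, the self-extensions which come from
unramified deformations of the segments disappear, because the centre detects them (\cite{Ren26},
Proposition 7.8 and Corollary 7.10), and the costandard modules acquire an injectivity property. We use
this mechanism selectively, imposing a single equation $z=0$, where $z$ is a central element which
detects some deformations and not others.

\emph{The hypersurface} (\S\ref{sec:hyp}). Extensions in the category of the representations killed by
$z$ can be non-zero in arbitrarily large degree, and their dimensions in large degree bound $e(X,Y)$ from
below. This part is classical commutative algebra (Eisenbud \cite{Eis80}; see also \cite{AB00}).

\emph{The removal of a hook} (\S\ref{sec:hook}). Suppose that the cuspidal support has a largest and a
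smallest exponent, each occurring once. We choose $z$ so that a costandard module has finite injective
dimension unless one of its segments joins these two exponents. Successive cokernels then show that,
in large degree, a Speh representation $u(a,b)$ can be replaced by the product of a Steinberg
representation and $u(a-1,b-1)$. The Steinberg factor is removed by Frobenius reciprocity, and
contributes a factor $2$.

\emph{The cycles} (\S\ref{sec:cycles}). In general the extreme exponents have multiplicities. The
factors of $\pi$ and $\pi'$ form a balanced directed graph. We twist the factors lying on a simple cycle
by a generic character, which cannot increase $e$, and the previous step then applies at the top of the
cycle.

\emph{The branching laws} (\S\ref{sec:branch}). The removal of a hook allows one factor to be of infinite
length. It can therefore be combined with two reductions due to Chan \cite{Cha22}. The counterexample
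comes from short resolutions by standard modules.

\subsection*{On the use of artificial intelligence}
This text, including its proofs, was written by the AI model Claude (Anthropic). It has not been
refereed, and no step relies on a machine computation.

\section{Preliminaries}\label{sec:prelim}

All representations are smooth. We write $\nu=|\det|$, $q$ for the cardinality of the residue field,
$\times$ for normalized parabolic induction, and $\Jac_{k,l}$ for the normalized Jacquet functor to
$G_k\times G_l$. The \emph{degree} of a representation of $G_n$ is $n$, and $\supp$ denotes the cuspidal
support. Cuspidal representations are irreducible, but not necessarily unitary.

We use the following standard facts (\cite{Ren10}; \cite{Pra24}, \S\S1 and 3). The groups $\Ext^i$
vanish for $i>n$ on $G_n$ and on its Levi subgroups. Induction to $G_{k+l}$ has the exact left adjoint
$\Jac_{k,l}$, and the exact right adjoint $\Jac_{l,k}$ followed by the exchange of the factors (second
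adjointness). The K\"unneth formula
\[\Ext^\bullet(X_1\otimes X_2,Y_1\otimes Y_2)\simeq\Ext^\bullet(X_1,Y_1)\otimes\Ext^\bullet(X_2,Y_2)\]
holds when $X_1$ and $Y_1$ have finite length.

\subsection{Standard and costandard modules}\label{ssec:std}
Let $\tau$ be cuspidal and $x-y\in\bbZ_{\geq0}$. The \emph{segment} $\Delta_\tau[x,y]$ is the irreducible
subrepresentation of $\nu^x\tau\times\nu^{x-1}\tau\times\cdots\times\nu^y\tau$. Its non-zero Jacquet
modules for maximal Levi subgroups are the $\Delta_\tau[x,c+1]\otimes\Delta_\tau[c,y]$. By \cite{OS13},
for a segment $\Delta$,
\begin{equation}\label{eq:self}
\Ext^\bullet(\Delta,\Delta)=\bbC\cdot1\oplus\bbC\cdot\xi,\qquad\deg\xi=1,
\end{equation}
where $\xi$ is the class of the deformation $\nu^\epsilon\Delta$ over $\bbC[\epsilon]/(\epsilon^2)$. More
generally, a tempered product of $r$ segments has for self-extensions an exterior algebra on $r$
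generators of degree $1$.

A product of segments is \emph{standard} (resp.\ \emph{costandard}) if the real parts of their centres
are non-increasing (resp.\ non-decreasing). Segments which are not linked commute. Every irreducible
representation $L(\Delta_1,\ldots,\Delta_t)$ is the socle of the costandard module $J$ with these
segments, and the cosocle of the standard one. The other constituents of $J$ are attached to
multisegments which are strictly smaller for the order defined by unions and intersections of linked
segments (\cite{Zel80}, Theorem 7.1, and its dual form).

Let $h$ be irreducible with the same support as $\Delta_\tau[x,y]$. Then $h=L(\Delta_1,\ldots,\Delta_t)$,
where the $\Delta_i$ cut this support into consecutive pieces, starting from $\nu^x\tau$. If $t\geq2$,
there is an exact sequence (\cite{Zel80}, \S2)
\begin{equation}\label{eq:flip}
0\to h'\to h_1\times h_2\to h\to0,
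\end{equation}
with $h_1=L(\Delta_1,\ldots,\Delta_{t-1})$, $h_2=\Delta_t$ and
$h'=L(\Delta_1,\ldots,\Delta_{t-1}\cup\Delta_t)$. Note that $\nu^x\tau\in\supp\,h_1$ and
$\nu^y\tau\in\supp\,h_2$. After $t-1$ steps $h\mapsto h'$, one reaches $\Delta_\tau[x,y]$.

\subsection{The Bernstein centre}\label{ssec:centre}
The Bernstein centre of $G_n$ is the ring of regular functions on the variety of cuspidal supports
\cite{BD84}. It maps to the centre of each Levi subgroup, compatibly with induction and with the Jacquet
functors; we use the same letter for an element and its image. In particular it acts by scalars on a
product of irreducible representations. The centre of a block is a domain, and the projective objects of
the block are torsion free over it.

Let $\tau$ be cuspidal, and let $f\geq1$ be the integer such that $\nu^s\tau\simeq\tau$ if and only if
$q^{fs}=1$. Put $p_\tau(\nu^s\tau)=q^{fs}-1$, and $p_\tau(\tau')=1$ if the cuspidal representation $\tau'$
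is not of the form $\nu^s\tau$. Extended multiplicatively to cuspidal supports, $p_\tau$ defines a central
element for every $G_n$. It vanishes exactly on the supports which contain $\tau$, and its image on
$G_k\times G_l$ is $p_\tau\otimes p_\tau$.

\begin{lemma}\label{lem:supp} A product of representations which has an irreducible factor $U$ with
$\tau\in\supp\,U$ is killed by $p_\tau$, the other factors being arbitrary. It has no non-zero Ext-group
with a product $Y$ of irreducible representations such that $\tau\notin\supp\,Y$.
\end{lemma}

\begin{proof}
The first assertion follows from multiplicativity, and the second holds because $p_\tau$ is invertible
on $Y$.
\end{proof}

\subsection{Unramified deformations}\label{ssec:semi}
For a representation $\Pi$ of $G_{m}$, $m\geq1$, let $\res\,\Pi$ be its restriction to $G_{m-1}$. By
\cite{BZ77}, it has a finite filtration with subquotients $\nu^{1/2}\Pi^{(k)}\times\Gamma_{k-1}$,
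$k\geq1$. Here $\Pi^{(k)}$ is the $k$-th (right) derivative, and $\Gamma_{k-1}$ is the Gelfand--Graev
representation of $G_{k-1}$.

\begin{lemma}\label{lem:semi} Let $U,\Pi,Y$ be products of irreducible representations, and let
$U_s,\Pi_s,Y_s$ be obtained by twisting some chosen factors by $\nu^s$. Put $X_s=U_s$ or
$X_s=U_s\times\res\,\Pi_s$, and assume that $X_s$ and $Y_s$ have degree $n$. Then, for all $s\in\bbC$
outside a countable set and all $i$,
\[\dim\Ext^i_{G_n}(X_s,Y_s)\leq\dim\Ext^i_{G_n}(X_0,Y_0)<\infty.\]
\end{lemma}

\begin{proof}
Let $R=\bbC[q^s,q^{-s}]$. The $X_s$ and $Y_s$ are the specializations of $R[G_n]$-modules $\mathcal X$
and $\mathcal Y$ which are flat over $R$. The module $\mathcal Y$ is $R$-admissible and lies in one
Bernstein block. The component of $\mathcal X$ in this block is finitely generated over $R[G_n]$. Indeed,
by the filtration above and the Leibniz rule, $\mathcal X$ is filtered by products of twists of
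representations of finite length and, in the second case, of a Gelfand--Graev representation. The
Bernstein components of the latter are finitely generated \cite{BH03}, and induction preserves finite
generation. (One may view an $R[G_n]$-module as a representation of $G_n\times F^\times$.)

By noetherianity, this component has a resolution $P_\bullet$ by finitely generated projective
$R[G_n]$-modules. Then $\Hom(P_\bullet,\mathcal Y)$ is a complex of finitely generated projective
$R$-modules. By flatness, its specialization at $s$ computes $\Ext^\bullet(X_s,Y_s)$. The dimensions of
the cohomology groups of such a complex are upper semicontinuous.
\end{proof}

\section{Speh representations and the main theorem}\label{sec:speh}

\subsection{Speh representations}\label{ssec:speh}
Let $\tau$ be cuspidal and $a,b\geq1$. Put $A=\frac{a+b}2-1$, $x_i=A-i+1$, and
\[u_\tau(a,b)=L\big(\Delta_\tau[x_1,x_1-a+1],\ldots,\Delta_\tau[x_b,x_b-a+1]\big).\]
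We call it a \emph{Speh representation}, whether or not $\tau$ is unitary. If $a=0$ or $b=0$, the symbol
$u_\tau(a,b)$ denotes the trivial representation of $G_0$, and is omitted from products. The extreme
elements of the support of $u_\tau(a,b)$ are $\nu^A\tau$ and $\nu^{-A}\tau$, and each occurs once.

Two Speh representations commute if they have the same $\tau$, or if both are attached to unitary
cuspidal representations \cite{Ber84}. They also commute if their supports lie on different lines
$\nu^\bbZ\tau'$ \cite{Zel80}. By Tadi\'c's classification \cite{Tad86}, every irreducible unitary
representation is a product of Speh representations $u_{\nu^\alpha\rho}(a,b)$, with $\rho$ unitary and
$-\frac12<\alpha<\frac12$.

\begin{lemma}\label{lem:hook} Let $u=u_\tau(a,b)$ and $k=(a+b-1)\deg\tau$. Among the irreducible
subquotients $u_1\otimes u_2$ of the Jacquet modules $\Jac_{l,\deg u-l}(u)$, $0\leq l\leq k$, counted with
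multiplicity, exactly one is such that $\supp\,u_2$ contains neither $\nu^A\tau$ nor $\nu^{-A}\tau$. For
this one, $u_1$ has the same support as $\Delta_\tau[A,-A]$, and $u_2=u_\tau(a-1,b-1)$.
\end{lemma}

\begin{proof}
By Kret and Lapid \cite{KL12}, the subquotients of these Jacquet modules, for all $l$, occur once each
and are indexed by the sequences $0\leq l_1\leq\cdots\leq l_b\leq a$. The segments of $u_1$ are formed by
the $l_i$ highest elements of the $i$-th segment of $u$, and those of $u_2$ by the remaining elements.
The condition on $u_2$ means $l_1\geq1$ and $l_b=a$, and the condition $l\leq k$ means
$\sum_il_i\leq a+b-1$. The only solution is $(1,\ldots,1,a)$.
\end{proof}

\noindent We call this representation $u_1$ the \emph{hook} of $u$.

\subsection{The diagonal parameter}
The \emph{diagonal parameter} of $u_\tau(a,b)$ is the set of pairs
\[(\tau,k),\qquad k=|a-b|+1,\ |a-b|+3,\ \ldots,\ a+b-1.\]
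These $k$ are the dimensions of the summands of $S_a\otimes S_b$, where $S_a$ is the irreducible
representation of $\mathrm{SL}_2(\bbC)$ of dimension $a$. Replacing $(a,b)$ by $(a-1,b-1)$ removes the
pair $(\tau,a+b-1)$. The diagonal parameter $\dg(\pi)$ of a product $\pi$ of Speh representations is the
union, with multiplicities, of those of the factors. The support of $\pi$ is the union of the supports of
the segments $\Delta_\tau[\frac{k-1}2,-\frac{k-1}2]$, for $(\tau,k)\in\dg(\pi)$.

\begin{lemma}\label{lem:diag} If $\pi$ is irreducible and unitary, these segments are those of the
generic representation with the same support as $\pi$. In particular, $\supp\,\pi$ determines
$\dg(\pi)$.
\end{lemma}

\begin{proof}
The real parts of their centres lie in $]-\frac12,\frac12[$, whereas the centres of two linked segments
differ by at least $1$. So they are pairwise unlinked. A cuspidal support has a unique decomposition into
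pairwise unlinked segments, namely that of the generic representation (\cite{Zel80}, \S9).
\end{proof}

\subsection{The main theorem}

\begin{thm}[Main theorem]\label{thm:main} Let $\pi$ and $\pi'$ be irreducible unitary representations of
$G_n$. Then $\Ext^\bullet_{G_n}(\pi,\pi')\neq0$ if and only if $\pi$ and $\pi'$ have the same cuspidal
support. In this case
\[e(\pi,\pi')\geq2^r,\]
where $r$ is the number of segments of the generic representation with this support.
\end{thm}

\noindent Equality holds when $\pi=\pi'$ is tempered (\S\ref{ssec:std}). The Chan--Prasad conjecture is
the first assertion in the case where all the exponents $\alpha$ of \S\ref{ssec:speh} vanish.

\section{Extensions on a hypersurface}\label{sec:hyp}

Let $H$ be $G_n$ or one of its standard Levi subgroups, and let $z$ be an element of its Bernstein
centre. Let $\caM_z$ be the abelian category of the representations of $H$ killed by $z$, and let
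$\Ext^i_z$ denote its Ext-groups. For $W,Y\in\caM_z$, put
\[e_z(W,Y)=\limsup_{i\to\infty}\big(\dim\Ext^i_z(W,Y)+\dim\Ext^{i+1}_z(W,Y)\big).\]
This quantity is insensitive to a shift of the degrees and to any bounded range of degrees. Forgetting
that $z$ acts by zero gives maps $\Ext^i_z(W,Y)\to\Ext^i_H(W,Y)$, compatible with Yoneda products.

\begin{lemma}\label{lem:hyp} Let $W,Y\in\caM_z$, with $Y$ in a block on which $z\neq0$.
\begin{enumerate}
\item If $Y$ is the kernel of $z$ on a representation $\widetilde Y$ of this block, and
$z\widetilde Y=\widetilde Y$, then $\Ext^i_z(W,Y)=0$ for $i>n$.
\item One has $e_z(W,Y)\leq e(W,Y)$, with equality if all the maps $\Ext^i_z(W,Y)\to\Ext^i_H(W,Y)$ are
surjective.
\item If $\Ext^\bullet_H(W,Y)=0$, then $\Ext^\bullet_z(W,Y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $z$ is injective on the projective objects of the block, it is surjective on its injective objects
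$I$. The kernel $I[z]$ of $z$ on $I$ is injective in $\caM_z$, and $\Hom(W,I[z])=\Hom(W,I)$.

For (1), let $I^\bullet$ be an injective resolution of $\widetilde Y$. The exact sequence of complexes
\[0\to I^\bullet[z]\to I^\bullet\xrightarrow{z}I^\bullet\to0\]
shows that $I^\bullet[z]$ is a resolution of $Y$. Hence $\Ext^i_z(W,Y)=\Ext^i_H(W,\widetilde Y)$, which
vanishes for $i>n$.

Now let $I^\bullet$ be an injective resolution of $Y$. The same exact sequence shows that the cohomology
of $I^\bullet[z]$ is $Y$ in degrees $0$ and $1$, and $0$ elsewhere. Omitting the arguments $(W,Y)$, we get
a long exact sequence
\[\cdots\to\Ext^{i-2}_z\to\Ext^i_z\to\Ext^i_H\to\Ext^{i-1}_z\to\Ext^{i+1}_z\to\cdots.\]
Thus $\dim\Ext^i_z\leq\dim\Ext^{i-2}_z+\dim\Ext^i_H$, with equality for all $i$ under the hypothesis of
surjectivity. Assertions (2) and (3) follow by induction on $i$.
\end{proof}

\section{Removal of a hook}\label{sec:hook}
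This section is devoted to the following inequality.

\begin{prop}\label{prop:hook} Let $u=u_\tau(a,b)$ and $v=u_\tau(c,d)$, with $a,b,c,d\geq1$ and
$a+b=c+d=2A+2$. Put $u'=u_\tau(a-1,b-1)$ and $v'=u_\tau(c-1,d-1)$. Let $X$ be any representation, and let
$Y$ be a product of irreducible representations whose support contains neither $\nu^A\tau$ nor
$\nu^{-A}\tau$. Assume that $u\times X$ and $v\times Y$ have the same degree $n$. Then
\[e(u\times X,\,v\times Y)\geq2\,e(u'\times X,\,v'\times Y).\]
\end{prop}

\noindent Suppose first that $A=0$, so that $u=v=\tau$. Apply Frobenius reciprocity and the geometric
lemma to $\Ext^\bullet(\tau\times X,\tau\times Y)$. The subquotient of the Jacquet module of
$\tau\times X$ in which $\tau$ goes to the second factor is killed by $1\otimes p_\tau$, which is invertible
on $\tau\otimes Y$. What remains is $\Ext^\bullet(\tau\otimes X,\tau\otimes Y)$, of dimension $2e(X,Y)$ by
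(\ref{eq:self}).

From now on, $A>0$. We put
\[\tau_\pm=\nu^{\pm A}\tau,\quad p_\pm=p_{\tau_\pm},\quad\St=\Delta_\tau[A,-A],\quad X_1=u'\times X,\quad
Y_1=v'\times Y,\]
and $k=\deg\St$. The support of $Y_1$ contains neither $\tau_+$ nor $\tau_-$.

\subsection{The choice of the hypersurface}
Each of $\tau_+,\tau_-$ occurs exactly once in the support of $\St\times Y_1$. So each of the two
functions $s\mapsto p_\pm(\nu^s\St\times Y_1)$ has a simple zero at $s=0$. We choose
$\gamma_+,\gamma_-\in\bbC^\times$ such that the central element
\[z=\gamma_+p_++\gamma_-p_-\]
satisfies
\begin{equation}\label{eq:z}
z(\nu^s\St\times Y_1)=O(s^2).
\end{equation}
Twisting $\tau_+$ alone shows that $z$ is non-zero on the block of $v\times Y$, and on the block of
$\St\otimes Y_1$ for $G_k\times G_{n-k}$. By Lemma \ref{lem:supp}, $z$ kills every product which has
irreducible factors whose supports contain $\tau_+$ and $\tau_-$. In particular it kills $u\times X$, and
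likewise it kills $\St\otimes E$ for every representation $E$ of $G_{n-k}$.

The next lemma plays the role of the injectivity property of \cite{Ren26}.

\begin{lemma}\label{lem:inj} Let $J$ be a product of irreducible representations with the same support as
$v$, in which $\tau_+$ and $\tau_-$ belong to different factors. Then $\Ext^i_z(W,J\times Y)=0$ for all
$W\in\caM_z$ and all $i>n$.
\end{lemma}

\begin{proof}
Regard $\nu^s$ as a character with values in $\bbC[[s]]^\times$, acting on
$E=\bbC((s))/\bbC[[s]]$. Let $\widetilde J$ be obtained from $J$ by tensoring with $E$ the factor which
contains $\tau_+$. The factor which contains $\tau_-$ is unchanged, so $p_-$ kills $\widetilde J\times Y$.
Since $\tau_+$ occurs once, $p_+$ acts on $\widetilde J\times Y$ as $s$ times a unit of $\bbC[[s]]$. Hence
$z$ is surjective on $\widetilde J\times Y$, with kernel $J\times Y$, and Lemma \ref{lem:hyp}(1) applies.
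\end{proof}

\subsection{Successive cokernels}

\begin{lemma}\label{lem:coker} For all $W\in\caM_z$, one has $e_z(W,v\times Y)=e_z(W,\St\times Y_1)$.
\end{lemma}

\begin{proof}
Let $m=\deg v$. Let $\caC$ be the category of the representations of finite length of $G_m$ on which the
Bernstein centre acts by the same character as on $v$. For $J\in\caC$, the representation $J\times Y$
lies in $\caM_z$. Let $J_\flat$ be the direct summand of $\Jac_{k,m-k}(J)$ whose constituents have a first
factor with the support of $\St$. Let $\Phi(J)$ be the representation of $G_m$ induced from $J_\flat$.
Then $\Phi$ is an exact functor from $\caC$ to $\caC$, and the projection onto $J_\flat$ gives, by
adjunction, a natural map $\eta_J:J\to\Phi(J)$.

Call $J$ \emph{good} if $\eta_J$ induces isomorphisms
\[\Ext^i_z(W,J\times Y)\simeq\Ext^i_z(W,\Phi(J)\times Y)\]
for all large $i$. By the five lemma, if two terms of a short exact sequence of $\caC$ are good, so is
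the third.

\emph{Step 1: the costandard modules $J\in\caC$ are good.} Suppose that $\tau_+$ and $\tau_-$ lie in
different segments of $J$. By the geometric lemma, $\Phi(J)$ has a filtration by products of segments
obtained by cutting those of $J$. In each of these products, $\tau_+$ and $\tau_-$ still lie in different
factors. So both sides vanish for $i>n$, by Lemma \ref{lem:inj}.

Otherwise, $\St$ is a segment of $J$. It contains all the others, hence commutes with them, and
$J\simeq\St\times J_1$. A subquotient given by the geometric lemma can only contribute to $J_\flat$ if its
first factor contains $\tau_-$, hence the whole of $\St$. So $J_\flat=\St\otimes J_1$, and the projection
onto $J_\flat$ is the canonical map $\Jac_{k,m-k}(\St\times J_1)\to\St\otimes J_1$. Thus $\eta_J$ is an
isomorphism.

\emph{Step 2: $v$ is good.} We show that every irreducible $L\in\caC$ is good, by induction for the order
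of \S\ref{ssec:std}. Embed $L$ in its costandard module $J$. The constituents of the cokernel $J/L$ are
good by induction, so $J/L$ is good. Since $J$ is good, so is $L$.

\emph{Step 3: conclusion.} By Lemma \ref{lem:hook}, $\Phi(v)=h\times v'$, where $h$ is the hook of $v$.
Hence $e_z(W,v\times Y)=e_z(W,h\times Y_1)$. Take the product of (\ref{eq:flip}) with $Y_1$. Lemma
\ref{lem:inj} applies to $J=h_1\times h_2\times v'$, and gives
$\Ext^i_z(W,h\times Y_1)\simeq\Ext^{i+1}_z(W,h'\times Y_1)$ for $i>n$. After finitely many such steps, $h$
is replaced by $\St$.
\end{proof}

\subsection{The Steinberg factor}

\begin{lemma}\label{lem:steinberg} One has $e_z(u\times X,\St\times Y_1)=2\,e(X_1,Y_1)$.
\end{lemma}

\begin{proof}
Let $H=G_k\times G_{n-k}$. Induction and $\Jac_{k,n-k}$ restrict to an adjoint pair of exact functors
between the categories $\caM_z$ of $H$ and of $G_n$. Therefore
\[\Ext^\bullet_z(u\times X,\St\times Y_1)=\Ext^\bullet_z\big(\Jac_{k,n-k}(u\times X),\St\otimes Y_1\big).\]

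\emph{Step 1: the geometric lemma.} The module $\Jac_{k,n-k}(u\times X)$ has a finite filtration in which
each subquotient is induced from an irreducible subquotient $u_1\otimes u_2$ of a Jacquet module of $u$,
with $\deg u_1\leq k$, and from a Jacquet module of $X$. If $\tau_\pm\in\supp\,u_2$, this subquotient is
killed by $1\otimes p_\pm$, which is invertible on $\St\otimes Y_1$; so it does not contribute. By Lemma
\ref{lem:hook}, the only other subquotient is $h\otimes X_1$, where $h$ is now the hook of $u$.

\emph{Step 2: from $h$ to $\St$.} In the notation of (\ref{eq:flip}), $\Ext^\bullet(h_1\times h_2,\St)=0$.
Indeed, by second adjointness, $h_1$ has to be compared with a proper lower part of the segment $\St$,
which does not contain $\tau_+$. By the K\"unneth formula and Lemma \ref{lem:hyp}(3),
\[\Ext^\bullet_z\big((h_1\times h_2)\otimes X_1,\St\otimes Y_1\big)=0.\]
So replacing $h$ by $h'$ only shifts the degrees, and the left-hand side of the lemma is equal to
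$e_z(\St\otimes X_1,\St\otimes Y_1)$.

\emph{Step 3: surjectivity.} By (\ref{eq:self}) and the K\"unneth formula,
$\Ext^\bullet_H(\St\otimes X_1,\St\otimes Y_1)$ has dimension $2e(X_1,Y_1)$. It is spanned by the classes
$1\otimes\theta$, for $\theta\in\Ext^\bullet(X_1,Y_1)$, and by their Yoneda products with
$\xi\otimes\mathrm{Id}_{Y_1}$. The class $1\otimes\theta$ is represented by the tensor product of $\St$
with a Yoneda extension, and all the terms of this product are killed by $z$. The class
$\xi\otimes\mathrm{Id}_{Y_1}$ is represented by $\nu^\epsilon\St\otimes Y_1$, which is killed by $z$
because of (\ref{eq:z}). So every class comes from $\Ext^\bullet_z$, and Lemma \ref{lem:hyp}(2) gives the
result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hook}]
Lemmas \ref{lem:hyp}(2), \ref{lem:coker} and \ref{lem:steinberg} give
\[e(u\times X,v\times Y)\geq e_z(u\times X,v\times Y)=e_z(u\times X,\St\times Y_1)=2\,e(X_1,Y_1).\qedhere\]
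\end{proof}

\section{Reduction to a cycle}\label{sec:cycles}

\subsection{The graph of a pair}
We call $a+b$ the \emph{height} of $u_\tau(a,b)$.

\begin{lemma}\label{lem:cycle} Let $\caU$ and $\caV$ be non-empty finite families of Speh representations
with the same diagonal parameter. There are subfamilies $\caU_0\subset\caU$ and $\caV_0\subset\caV$ such
that:
\begin{enumerate}
\item all their members are attached to the same $\tau$;
\item $\caU_0$ and $\caV_0$ have the same diagonal parameter;
\item the largest height is attained exactly once in $\caU_0$ and exactly once in $\caV_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $\tau$ which occurs, and keep only the members attached to it. For a family of $u_\tau(a,b)$, let
$\mu(k)$ be the multiplicity of $(\tau,k)$ in the diagonal parameter, with $\mu(k)=0$ for $k\leq0$. For
all $j\geq0$,
\[\mu(j+1)-\mu(j-1)=\#\{\text{members with }|a-b|=j\}-\#\{\text{members with }a+b=j\}.\]
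Consider the directed graph on $\bbZ_{\geq0}$ with an arrow $|a-b|\to a+b$ for each member $u_\tau(a,b)$
of $\caU$, and an arrow $c+d\to|c-d|$ for each member $u_\tau(c,d)$ of $\caV$. By the formula above, two
subfamilies have the same diagonal parameter if and only if the subgraph they define is balanced, i.e.\
has as many incoming as outgoing arrows at each vertex.

The whole graph is balanced and has no loops, so it contains a directed cycle without repeated vertices.
Let $\caU_0$ and $\caV_0$ correspond to the arrows of this cycle; then (1) and (2) hold. Let $j$ be the
largest vertex of the cycle. The arrow which enters $j$ goes up, so it comes from a member of $\caU$ of
height $j$. The arrow which leaves $j$ goes down, so it comes from a member of $\caV$ of height $j$. All
the other arrows have both ends smaller than $j$. This proves (3).
\end{proof}

\subsection{Proof of the main theorem}
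By Tadi\'c's classification and Lemma \ref{lem:diag}, Theorem \ref{thm:main} is a special case of the next
proposition, in which the representations need not be unitary or irreducible.

\begin{prop}\label{prop:products} Let $\pi$ and $\pi'$ be products of Speh representations, taken in any
order, such that $\dg(\pi)=\dg(\pi')$. If this diagonal parameter has $r$ elements, counted with
multiplicity, then $e(\pi,\pi')\geq2^r$.
\end{prop}

\begin{proof}
We use induction on $r$. If $r=0$, the group is $G_0$ and $e(\pi,\pi')=1$. Let $r\geq1$, and apply Lemma
\ref{lem:cycle} to the factors of $\pi$ and $\pi'$. Let $\pi_s$ and $\pi'_s$ be obtained by twisting the
members of $\caU_0$ and $\caV_0$ by $\nu^s$. They still have the same diagonal parameter. By Lemma
\ref{lem:semi}, we can choose $s$ such that $e(\pi,\pi')\geq e(\pi_s,\pi'_s)$, and such that no
$\nu^{s+j}\tau$, $j\in\frac12\bbZ$, lies in the support of an untwisted factor.

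Let $u$ and $v$ be the twisted factors of largest height $2A+2$ in $\pi_s$ and $\pi'_s$. They commute with
all the other factors (\S\ref{ssec:speh}), so $\pi_s\simeq u\times X$ and $\pi'_s\simeq v\times Y$. The
support of $Y$ does not contain $\nu^{s\pm A}\tau$, since the twisted factors of $Y$ have smaller height
and the others lie on other lines. Proposition \ref{prop:hook} gives
\[e(\pi_s,\pi'_s)\geq2\,e(u'\times X,v'\times Y).\]
The products $u'\times X$ and $v'\times Y$ have the same diagonal parameter, which has $r-1$ elements.
The induction hypothesis applies to them.
\end{proof}

\section{Branching laws}\label{sec:branch}

An \emph{Arthur parameter} is a finite formal sum $\psi=\bigoplus_i\rho_i\boxtimes S_{a_i}\boxtimes
S_{b_i}$, with $\rho_i$ cuspidal and unitary. It defines the irreducible representation
$\pi_\psi=\times_i\,u_{\rho_i}(a_i,b_i)$, and we put $\dg(\psi)=\dg(\pi_\psi)$. We also put
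$\psi^-=\bigoplus_i\rho_i\boxtimes S_{a_i}\boxtimes S_{b_i-1}$, with $S_0=0$. Thus $\psi^-=0$ if and only
if $\pi_\psi$ is tempered.

\subsection{A non-vanishing theorem}

\begin{thm}\label{thm:branch} Let $\psi$ and $\psi'$ be Arthur parameters of $G_{n+1}$ and $G_n$. Assume
that $\psi=\psi_1\oplus\psi_2$ and $\psi'=\psi'_1\oplus\psi'_2$, with
\[\dg(\psi_1^-)=\dg(\psi'_1),\qquad\dg(\psi_2'^{\,-})=\dg(\psi_2).\]
Then $e(\res\,\pi_\psi,\pi_{\psi'})\geq2^r$, where $r$ is the number of elements of
$\dg(\psi'_1\oplus\psi_2)$.
\end{thm}

\noindent Relevance in the sense of \cite{GGP20} asks for $\psi_1^-=\psi'_1$ and $\psi_2'^{\,-}=\psi_2$.
Strong Ext relevance \cite{Qad25} asks for these equalities up to the exchange of $a$ and $b$ in some
summands. The hypothesis above is weaker: for example, it also identifies $S_2\boxtimes S_2$ with
$(S_3\boxtimes S_1)\oplus(S_1\boxtimes S_1)$.

We need two results of Chan (\cite{Cha22}, \S\S3 and 4; see also \cite{Qad25}, \S4).
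\begin{itemize}
\item[(T)] Let $\pi$ and $\pi'$ be irreducible representations of $G_{n+1}$ and $G_n$. For every cuspidal
representation $\sigma$ of $G_2$ outside finitely many lines, and for all $i$,
\[\Ext^i_{G_n}(\res\,\pi,\pi')\simeq\Ext^i_{G_{n+1}}\big(\res(\sigma\times\pi'^\vee),\pi^\vee\big).\]
\item[(F)] For each representation $\Pi$, there are representations $B_k(\Pi)$, $k\geq1$, such that, for
every $w$, the representation $\res(w\times\Pi)$ has a finite filtration with subquotients
$\nu^{1/2}w\times\res\,\Pi$ (absent if $\deg\Pi=0$) and $\nu^{1/2}w^{(k)}\times B_k(\Pi)$, $k\geq1$.
\end{itemize}
We also recall the derivatives of $w=u_\rho(a,b)$ (\cite{LM14}, Theorem 14). The non-zero right
derivatives are the $w^{(j\deg\rho)}$, $0\leq j\leq a$. They are irreducible, and are obtained by removing
the $j$ lowest elements of the first segment. Dually, the left derivatives ${}^{(j\deg\rho)}w$ are
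obtained by removing the $j$ highest elements of the last segment. The following reduction is the one
used in \cite{Cha22}.

\begin{lemma}\label{lem:derive} Let $w=u_\rho(a,b)$ and $w^-=u_\rho(a,b-1)$. Let $U,\Pi,Y$ be products of
irreducible representations, and let $\sigma$ be cuspidal of degree $a\deg\rho$. If $\supp\,Y$ contains
neither $\nu^{(a+b-1)/2}\rho$ nor $\nu^{1/2}\sigma$, then
\[\Ext^\bullet\big(U\times\res(w\times\Pi),Y\big)\simeq
\Ext^\bullet\big(U\times w^-\times\res(\sigma\times\Pi),Y\big).\]
\end{lemma}

\begin{proof}
Let $k=a\deg\rho$. Then $\nu^{1/2}w^{(k)}=w^-$, and for $0\leq j<a$ the support of
$\nu^{1/2}w^{(j\deg\rho)}$ contains $\nu^{(a+b-1)/2}\rho$. By (F) and Lemma \ref{lem:supp}, the left-hand
side is $\Ext^\bullet(U\times w^-\times B_k(\Pi),Y)$. The same argument, applied to $\sigma$, gives the same
value for the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
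We prove a more general statement, with a third Arthur parameter $\kappa$. Assume that $\psi\neq0$, that
$\pi_\kappa\times\res\,\pi_\psi$ and $\pi_{\psi'}$ have the same degree, and that
\[\dg(\kappa\oplus\psi_1^-)=\dg(\psi'_1),\qquad\dg(\psi_2'^{\,-})=\dg(\psi_2).\]
We claim that $E=e(\pi_\kappa\times\res\,\pi_\psi,\pi_{\psi'})$ is at least $2^r$, with $r$ as in the
theorem. We use induction on $r+t$, where $t$ is the number of summands of $\psi_1\oplus\psi'_2$ with
$b\geq2$.

\emph{Case $\psi'_1\neq0$.} Apply Lemma \ref{lem:cycle} to the summands of $\kappa\oplus\psi_1^-$ and of
$\psi'_1$. Twist the corresponding summands of $\kappa$, $\psi_1$ and $\psi'_1$ by $\nu^s$, with $s$
purely imaginary. This preserves the hypotheses, $r$ and $t$. By Lemma \ref{lem:semi}, it does not
increase $E$ when $s$ avoids a countable set. So we may assume that the members of $\caU_0$ and $\caV_0$
are attached to a unitary $\rho$ such that the other factors of $\pi_{\psi'}$ have no support in
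$\nu^{\bbZ/2}\rho$. Let $u\in\caU_0$ and $v\in\caV_0$ be the members of largest height $2A+2$.
\begin{itemize}
\item If $u$ comes from $\kappa$, Proposition \ref{prop:hook} applies, $X$ being the product of the other
factors of $\pi_\kappa$ and of $\res\,\pi_\psi$. It replaces $u$ and $v$ by $u'$ and $v'$. The hypotheses
and $t$ are preserved, $r$ decreases by $1$, and the new value of $E$ is at most half the old one.
\item Otherwise $u=w^-$, for a factor $w=u_\rho(a,b)$ of $\pi_{\psi_1}$ with $b\geq2$. Then
$\nu^{(a+b-1)/2}\rho=\nu^{A+1}\rho$ is not in the support of $\pi_{\psi'}$. Apply Lemma \ref{lem:derive}
with a unitary $\sigma$. It adds $w^-$ to $\kappa$, and replaces $w$ in $\psi_1$ by
$\sigma\boxtimes S_1\boxtimes S_1$. The hypotheses, $r$ and $E$ are preserved, and $t$ decreases by $1$.
\end{itemize}
In both situations the induction hypothesis gives the claim.

\emph{Case $\psi'_1=0$.} Then $\kappa=0$ and $\psi_1^-=0$. If also $\psi_2=0$, then $r=0$, and $\pi_\psi$
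and $\pi_{\psi'}$ are tempered, hence generic. So $\Hom_{G_n}(\pi_\psi,\pi_{\psi'})\neq0$ by
\cite{JPSS83}. If $\psi_2\neq0$, apply (T) with a unitary $\sigma$. It replaces
$(\psi_1,\psi_2;\psi'_1,\psi'_2)$ by
\[\big(\psi_2'^{\,\vee}\oplus\sigma\boxtimes S_1\boxtimes S_1,\ 0;\ \psi_2^\vee,\ \psi_1^\vee\big).\]
These data satisfy the hypotheses, with the same $E$, $r$ and $t$, and fall under the first case.
\end{proof}

\subsection{A counterexample to Chan's formula}
For irreducible representations $\pi$ of $G_{n+1}$ and $\pi'$ of $G_n$, the $k$-th subquotient of the
filtration of \S\ref{ssec:semi} contributes to $\Ext^\bullet(\res\,\pi,\pi')$ the groups
\[E^i_k=\Ext^i_{G_{n+1-k}}\big(\nu^{1/2}\pi^{(k)},{}^{(k-1)}\pi'\big).\]
In \cite{Cha22}, \S7, it is conjectured that $\Ext^i_{G_n}(\res\,\pi,\pi')\simeq\bigoplus_kE^i_k$ for all
$i$, when $\pi$ and $\pi'$ are of Arthur type. In what follows, $\rho$ is the trivial character $1$ of
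$G_1$, and is omitted from the notation.

\begin{thm}\label{thm:cex} Let $\pi=u(3,2)\times u(1,2)$ and $\pi'=u(3,1)\times u(2,2)$, representations
of $G_8$ and $G_7$. Then $\dim\Ext^3_{G_7}(\res\,\pi,\pi')\leq1$, whereas $E^3_3$ and $E^3_4$ are both
non-zero.
\end{thm}

\begin{proof}
Put $\St_3=u(3,1)=\Delta[1,-1]$. A product of two linked segments has length two, which gives the exact
sequences
\begin{gather*}
0\to\Delta[\tfrac32,-\tfrac32]\times\Delta[\tfrac12,-\tfrac12]\to
\Delta[\tfrac32,-\tfrac12]\times\Delta[\tfrac12,-\tfrac32]\to u(3,2)\to0,\\
0\to\Delta[\tfrac12,-\tfrac12]\to\nu^{1/2}\times\nu^{-1/2}\to u(1,2)\to0,\\
0\to u(2,2)\to\Delta[0,-1]\times\Delta[1,0]\to\St_3\times1\to0.
\end{gather*}

\emph{The upper bound.} Every segment of the second sequence is contained in every segment of the first,
so commutes with it. Hence the product of these two resolutions is a resolution of $\pi$ whose terms are
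sums of $1$, $2$ and $1$ standard modules. Likewise, the product of $\St_3$ with the third sequence is a
coresolution of $\pi'$ by two costandard modules. By \cite{Cha23}, Theorem 1.1, if $S$ is a standard
module of $G_{n+1}$ and $J$ a costandard module of $G_n$, then $\Ext^i(\res\,S,J)$ is $\bbC$ for $i=0$ and
vanishes for $i>0$. So $\Ext^\bullet(\res\,\pi,\pi')$ is the cohomology of a complex with terms of
dimensions $1,3,3,1$ in degrees $0,1,2,3$.

\emph{The derivatives.} We use the Leibniz rule. Since $\nu^2\notin\supp\,\pi'$, only the highest
derivative of $u(3,2)$ contributes. So $\nu^{1/2}\pi^{(3)}$ may be replaced by $X=\St_3\times L(\nu,1)$,
and $\nu^{1/2}\pi^{(4)}$ by $T=\St_3\times1$. In both, $\nu^{-1}$ occurs once. We have
\[{}^{(j)}\St_3=\Delta[1-j,-1],\qquad{}^{(1)}u(2,2)=L(\Delta[1,0],\nu^{-1}),\qquad
{}^{(2)}u(2,2)=\Delta[1,0].\]
Discarding the terms in which $\nu^{-1}$ occurs twice, we may replace ${}^{(2)}\pi'$ by
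$Y=\St_3\times\Delta[1,0]$, and ${}^{(3)}\pi'$ by a module filtered by $u(2,2)$ and
$J=\Delta[0,-1]\times\Delta[1,0]$.

\emph{The group $E^3_3$.} There is an exact sequence $0\to Y\to\St_3\times\nu\times1\to X\to0$. Every
constituent of $\Jac_{1,4}(Y)$ has first factor $\nu$, so $\Ext^\bullet(\St_3\times\nu\times1,Y)=0$ by
second adjointness. Hence $E^3_3\simeq\Ext^2(Y,Y)$. Put $Y_s=\St_3\times\nu^s\Delta[1,0]$. For generic
$s$, Frobenius reciprocity, the K\"unneth formula and (\ref{eq:self}) give $\Ext^2(Y_s,Y_s)=\bbC$. By
Lemma \ref{lem:semi}, $E^3_3\neq0$.

\emph{The group $E^3_4$.} Every constituent of $\Jac_{2,2}(T)$ has a first factor with support
$\{\nu,1\}$, so $\Ext^\bullet(T,J)=0$. Hence $E^3_4\simeq\Ext^3(T,u(2,2))$. By the third exact sequence,
this is $\Ext^2(T,T)$, which is $\bbC$ since $T$ is a tempered product of two segments.
\end{proof}

\begin{rmk}\label{rmk:converse} The converse of Theorem \ref{thm:branch} is false. Take $\pi=u(3,2)$ and
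$\pi'=u(2,2)\times\chi$, with $\chi$ a ramified unitary character of $G_1$. Their parameters do not
satisfy its hypothesis. As above, only the subquotient $k=3$ of $\res\,\pi$ contributes, and
\[\Ext^\bullet_{G_5}(\res\,\pi,\pi')\simeq\Ext^\bullet_{G_3}\big(\St_3,L(\Delta[1,0],\nu^{-1})\big),\]
which is non-zero by \cite{Orl05}, \cite{Dat06}.
\end{rmk}

\end{document}
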